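\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hl}{\widehat{\ell}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for Kernelized Learning in Polyhedral Games:\\ One Potential for Bandit and Semi-Bandit Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontogiannis, Pollatos, Farina, Mertikopoulos and Panageas proved that \textsc{GeometricHedge}, run on binary actions of dimension $d$ with at most $m$ ones, has regret $\tO(d^{2/3}m^{4/3}T^{2/3})$ with high probability against adaptive adversaries. They deduced fast learning of coarse correlated equilibria (CCE) in Colonel Blotto and congestion games. We give a self-contained proof of their theorem, for the same algorithm and parameters, in about one page. The proof bounds the expectation of one potential by the AM--GM inequality and applies Markov's inequality once. The same potential gives their semi-bandit bound. We also recover their runtimes under both kinds of feedback, using only first-moment computations and sampling, and reduce some of them.
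\end{abstract}

\section{Introduction}

When every player of a repeated game has small regret, the empirical distribution of play is an approximate coarse correlated equilibrium (CCE) \cite{CL06}. The multiplicative weights update (MWU) therefore gives a decentralized way to compute equilibria. In its basic form it stores a weight for every action and needs to see the loss of every action.

\textbf{Polyhedral games and the existing analysis.}
In a \emph{polyhedral game} \cite{FLLK22}, an action is a vector in $\{0,1\}^d$ with at most $m$ ones, such as an allocation of soldiers, a spanning tree or a path. There are too many actions to list, and a player with \emph{bandit feedback} sees only her own total loss. Kontogiannis et al.\ \cite{K25} handle both obstacles with a kernelized implementation of \textsc{GeometricHedge} \cite{DHK07}. Their main guarantee \cite[Theorem 3.2]{K25} is that its realized regret is $\tO(d^{2/3}m^{4/3}T^{2/3})$ with high probability.

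Their proof follows Bartlett et al.\ \cite{B08}. It applies the MWU inequality to the estimated losses and then controls four random sums: the estimated loss of the comparator, that of the exploration distribution, that of the learner, and the second-order term. Each sum has its own high-probability lemma, and two of these are adapted from \cite{B08}. This leads to the following question.

\begin{quote}
\textit{Can the high-probability bound be obtained from a single conditional expectation per round, as bounds on expected regret are?}
\end{quote}

\textbf{Main Contributions and Techniques.}
We show that it can. Let $R_t(u)$ be the regret against action $u$ after $t$ rounds, $q_t$ the MWU distribution, and $\eta$ the learning rate. For a suitable $\lambda<\eta$ we follow the potential
\[
M_t(u)=e^{\lambda R_t(u)}\,q_{t+1}(u)^{-\lambda/\eta}.
\]
Its growth factor in one round is a weighted geometric mean of two terms, which we bound by their arithmetic mean. This step replaces both the MWU inequality and the four concentration lemmas (Lemma~\ref{lem:potential}). What remains is to bound the range and two moments of the loss estimator in a single round. The complete proof of the main theorem (Theorem~\ref{thm:bandit}) is Appendix~\ref{app:bandit}. The same lemma gives the semi-bandit bound of \cite[Theorem 3.4]{K25}, without the concentration lemma of Neu \cite{N15} used there.

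The ingredients of the potential have a history. Dani and Hayes \cite{DH06} track $R_t(u)-\eta^{-1}\ln q_{t+1}(u)$, with an additional term, for multi-armed bandits. Foster et al.\ \cite{FRSS22} obtain high-probability bounds from a one-round exponential moment at rate $\eta$. Our addition is the AM--GM step with a second rate, which accommodates the learning rate of \cite{K25}.

We also shorten the passage from regret to runtime. Doubling one weight turns a first-moment computation into a column of the second moment (Lemma~\ref{lem:double}). The interval products and LU updates of \cite{K25} are then unnecessary. Table~\ref{tab} lists the resulting bounds, and Appendix~\ref{app:related} discusses earlier work further.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|ll|cc|}
\hline
\textbf{Game}&\textbf{Feedback}&\textbf{Runtime in \cite{K25}}&\textbf{Runtime here}\\
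\hline
Colonel Blotto&Bandit&$n^{2+\omega}k^{6+\omega}/\eps^3$&same\\
&Semi-bandit&$n^2k^4/\eps^2$&same\\
\hline
Graphic matroid&Bandit&$|E|^3|V|^6(|V|^{\omega-1}+|E|)/\eps^3$&$|E|^3|V|^5(|V|^{\omega-1}+|E|)/\eps^3$\\
&Semi-bandit&$|E|^2|V|^{2+\omega}/\eps^2$&$|E||V|^{3+\omega}/\eps^2$\\
\hline
Network&Bandit&$|E|^{2+\omega}K^4/\eps^3$&same\\
&Semi-bandit&$|E|^{1+\omega}K^2/\eps^2$&$|E|^2K^2/\eps^2$\\
\hline
\end{tabular}
\caption{Runtime to an $\eps$-CCE, up to logarithmic factors. There are $n$ soldiers and $k$ battlefields, the graph is $(V,E)$, paths have at most $K$ edges, and $\omega$ is the matrix multiplication exponent.}
\label{tab}
\end{table}

\section{Preliminaries}

\paragraph{Polyhedral Games.}
Each player $i\in\mathcal P$ chooses an action $v_i$ from a set $\V\subseteq\{0,1\}^d$ whose elements have at most $m$ ones, $1\le m\le d$. Thus $N:=|\V|\le(d+1)^m$, and we assume $N\ge2$. We write $j\in v$ for $v(j)=1$. The player's cost is $\ell_i\cdot v_i$, where $\ell_i\in[0,1]^d$ is determined by the other players' actions. A distribution over action profiles is an \emph{$\eps$-CCE} if no player can lower her expected cost by more than $\eps$ by switching to a fixed action.

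\paragraph{Online Learning Setup.}
In round $t$, an adversary who knows the past chooses $\ell_t\in[0,1]^d$, and the learner simultaneously draws $v_t\sim p_t$. Put $L_t(u)=\ell_t\cdot u\in[0,m]$. The learner observes $L_t(v_t)$ under \emph{bandit} feedback, and $(\ell_t(j))_{j\in v_t}$ under \emph{semi-bandit} feedback. We write $\E_t$ for expectation given $\ell_t$ and the first $t-1$ rounds. The \emph{realized regret} is
\[
R_T=\max_{u\in\V}R_T(u),\qquad\text{where}\qquad R_t(u)=\sum_{s\le t}\big(L_s(v_s)-L_s(u)\big).
\]
Under the empirical distribution of play, a player saves exactly $R_T(u)/T$ by switching to $u$. This distribution is therefore an $\eps$-CCE once every player has $R_T\le\eps T$.

\paragraph{Kernelized MWU.}
From her feedback the learner forms an estimate $\hl_t\in\R^d$, and we put $\hL_t(u)=\hl_t\cdot u$. MWU starts from the uniform distribution $q_1$ on $\V$ and sets
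\begin{equation}\label{eq:mwu}
q_{t+1}(u)=\frac{q_t(u)\,e^{-\eta\hL_t(u)}}{\E_{w\sim q_t}\,e^{-\eta\hL_t(w)}}.
\end{equation}
For weights $C\in\R^d_{>0}$, define
\[
C^v=\prod_{j\in v}C(j),\qquad Z(C)=\sum_{v\in\V}C^v,\qquad F(C)=\sum_{v\in\V}C^v\,v,\qquad q_C(v)=\frac{C^v}{Z(C)}.
\]
Here $Z(C)$ is the \emph{kernel} $K_\V(C,\mathbf 1)$ of \cite{TW03,FLLK22}, and $F(C)/Z(C)$ is the mean of $q_C$. Since $q_t=q_C$ for $C(j)=\exp(-\eta\sum_{s<t}\hl_s(j))$, the learner stores only $d$ weights.

As in \cite{K25}, runtime counts the operations of one player over all rounds. Real arithmetic, exponentials and uniform random draws have unit cost. We fix $2\le\omega<2.4$ such that products, inverses and determinants of $d\times d$ matrices cost $\tO(d^\omega)$. The notation $\tO$ hides factors polylogarithmic in $d$, $|\mathcal P|$ and $1/\delta$, where $\delta\in(0,1)$ is the failure probability. We take $\eps\in(0,1]$.

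\section{Payoff-based Learning from a Single Potential}

Both regret bounds follow from the next lemma, which is proved in Appendix~\ref{app:bandit}. The rate $\alpha$ and the sample $w$ appear only in the analysis.

\begin{lemma}[One-Round Criterion]\label{lem:potential}
Let $\alpha,\eta,\rho>0$ be constants, and let $q_t$ follow \eqref{eq:mwu}. For a round $t$ and an action $u$, draw $w\sim q_t$ conditionally independently of $v_t$, and put
\[
X=L_t(v_t)-L_t(u)+\hL_t(u),\qquad Y=\hL_t(w).
\]
Suppose that for all $t$ and $u$, almost surely,
\[
\alpha X\le1,\qquad -\eta Y\le1,\qquad \E_t\big[X-Y+\alpha X^2+\eta Y^2\big]\le\rho .
\]
Then $R_T\le\rho T+\big(\frac1\alpha+\frac2\eta\big)\ln\frac N\delta$ with probability at least $1-\delta$.
\end{lemma}

\subsection{Bandit Feedback: \textsc{GeometricHedge}}

Let $S$ be the span of $\V$, and let $r=\dim S\le d$. A \emph{$2$-approximate barycentric spanner} \cite{AK08} is a $d\times r$ matrix $B$, with actions as columns, such that every action equals $Ba$ for some $a\in[-2,2]^r$. Appendix~\ref{app:runtime} recalls how to find one. A symmetric matrix with range $S$ is always inverted on $S$; that is, we use its pseudoinverse.

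\begin{algorithm}[h]
\DontPrintSemicolon
\caption{\textsc{GeometricHedge} \cite{DHK07,K25}}\label{alg}
\KwData{$\eta>0$, $\gamma\in(0,1)$}
Find a $2$-approximate barycentric spanner $B$, and let $\mu$ be uniform on its columns\;
\For{$t=1,\dots,T$}{
Draw $v_t\sim p_t=(1-\gamma)q_t+\gamma\mu$ and observe $L_t(v_t)$\;
Compute $\Sigma_t=\E_{v\sim p_t}[vv^\top]=(1-\gamma)\,\E_{v\sim q_t}[vv^\top]+\frac\gamma rBB^\top$\;
Set $\hl_t=L_t(v_t)\,\Sigma_t^{-1}v_t$ and update by \eqref{eq:mwu}\;
}
\end{algorithm}

\begin{remark}
For $r=d$, the case treated in \cite{K25}, this is their Algorithm 1: their kernel calls are one way to carry out Steps 3 and 4 exactly. We allow $r<d$ because the applications need it. In Colonel Blotto, for example, the coordinates of any two battlefields have the same sum.
\end{remark}

\paragraph{Second moments from first moments.}
Step 4 needs no routine of its own. Doubling $C(j)$ multiplies $C^v$ by $1+v(j)$, so it adds $\sum_v C^v\,v(j)\,v$ to $F(C)$. This proves the following.

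\begin{lemma}[Second Moment Calculation]\label{lem:double}
Let $C'$ be $C$ with its $j$-th entry doubled. The $j$-th column of $\E_{v\sim q_C}[vv^\top]$ is $\big(F(C')-F(C)\big)/Z(C)$.
\end{lemma}

\paragraph{Why two rates are used.}
For Algorithm~\ref{alg} we have $\E_tY^2=\cO(m^2d)$, because $w$ resembles the learner's own action. The comparator $u$ may be rarely played, and we only have $\E_tX^2=\cO(m/\eta)$. Taking $\alpha=\eta$ would give the useless value $\rho=\cO(m)$. Taking $\alpha=\gamma\eta$ gives $\rho=\cO(\gamma m)$, which exploration costs anyway. This choice yields the main theorem.

\begin{theorem}[No-Regret under Bandit Feedback; {\cite[Theorem 3.2]{K25}}]\label{thm:bandit}
Let $T\ge8d^2m$, $\gamma=(d^2m/T)^{1/3}$ and $\eta=1/(4d^{4/3}m^{2/3}T^{1/3})$. Against any adaptive adversary, with probability at least $1-\delta$, Algorithm~\ref{alg} satisfies
\[
R_T\le d^{2/3}m^{1/3}T^{2/3}\Big(6m+8\ln\frac N\delta\Big)=\tO\big(d^{2/3}m^{4/3}T^{2/3}\big).
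\]
\end{theorem}

\subsection{Semi-Bandit Feedback: Implicit Exploration}

The semi-bandit algorithm of \cite{K25} draws $v_t\sim q_t$ and updates by \eqref{eq:mwu} with the implicit exploration estimator \cite{KNVM14,N15}
\begin{equation}\label{eq:ix}
\hl_t(j)=\frac{\ell_t(j)\,v_t(j)}{x_t(j)+\gamma},\qquad\text{where } x_t=\E_{v\sim q_t}[v].
\end{equation}
The bias of this estimator lowers $\E_tX$ by enough to cancel the large part of $\alpha\E_tX^2$. Appendix~\ref{app:semi} gives the calculation.

\begin{theorem}[No-Regret under Semi-Bandit Feedback; {\cite[Theorem 3.4]{K25}}]\label{thm:semi}
Let $\eta=1/\sqrt{dT}$ and $\gamma=m/\sqrt{dT}$. Against any adaptive adversary, with probability at least $1-\delta$, this algorithm satisfies
\[
R_T\le\sqrt{dT}\Big(3m+4\ln\frac N\delta\Big)=\tO\big(m\sqrt{dT}\big).
\]
\end{theorem}

Multiplying the number of rounds by the cost of a round gives the next statement (Appendix~\ref{app:runtime}). From now on, all players use the algorithm above that matches their feedback.

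\begin{proposition}[From Regret to Runtime]\label{prop:runtime}
Suppose that, for every $C$, one can compute $Z(C)$ and $F(C)$ in time $\tau\ge d$ and sample from $q_C$ in time $\sigma$. Suppose also that linear functions can be optimized over $\V$ in time $\cO(d^2)$. Then the players reach an $\eps$-CCE, with probability at least $1-\delta$, in time
\[
\tO\big(d^2m^4(d\tau+\sigma+d^\omega)/\eps^3\big)\ \text{ (bandit)},\qquad
\tO\big(dm^2(\tau+\sigma)/\eps^2\big)\ \text{ (semi-bandit)}.
\]
\end{proposition}

\section{Kernelization in Colonel Blotto Games}

A player divides $n$ soldiers among $k$ battlefields and pays the sum of her battlefield losses. Following \cite{K25}, we set $v[h,s]=1$ when battlefield $h$ receives $s\in\{0,\dots,n\}$ soldiers. Hence $d=(n+1)k$ and $m=k$.

\paragraph{Kernelization.}
The kernel is a coefficient of a product of $k$ polynomials. Prefix and suffix products give both the first moment and a sampler (Appendix~\ref{app:blotto}).

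\begin{lemma}\label{lem:blotto}
Colonel Blotto games satisfy the hypotheses of Proposition~\ref{prop:runtime} with $\tau,\sigma=\tO(nk)$.
\end{lemma}

Substituting these values recovers \cite[Theorem 4.4]{K25}.

\begin{theorem}[Runtime in Colonel Blotto Games]
With probability at least $1-\delta$, the players reach an $\eps$-CCE in time $\tO(n^{2+\omega}k^{6+\omega}/\eps^3)$ under bandit feedback and $\tO(n^2k^4/\eps^2)$ under semi-bandit feedback.
\end{theorem}

\section{Kernelization in Graphic Matroid Congestion Games}

Here the actions are the spanning trees of a connected simple graph $G=(V,E)$, so $d=|E|$ and $m=|V|-1$.

\paragraph{Kernelization and sampling.}
One inverse of a reduced Laplacian gives all edge marginals. To sample, we choose an edge with probability proportional to its marginal, contract it, and repeat (Appendix~\ref{app:trees}).

\begin{lemma}\label{lem:trees}
Graphic matroid congestion games satisfy the hypotheses of Proposition~\ref{prop:runtime} with $\tau=\tO(|V|^\omega)$ and $\sigma=\tO(|V|^{\omega+1})$.
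\end{lemma}

Since $|V|-1\le|E|\le|V|^2$, we have $|V|^{\omega+1}=\cO(|E||V|^\omega)$ and $|E|^\omega\le|E|^2|V|$. Proposition~\ref{prop:runtime} thus gives the following, which implies \cite[Theorem 5.2]{K25}.

\begin{theorem}[Runtime in Graphic Matroid Congestion Games]
With probability at least $1-\delta$, the players reach an $\eps$-CCE in time $\tO\big(|E|^3|V|^5(|V|^{\omega-1}+|E|)/\eps^3\big)$ under bandit feedback and $\tO(|E||V|^{3+\omega}/\eps^2)$ under semi-bandit feedback.
\end{theorem}

Network congestion games are treated in Appendix~\ref{app:network}.

\section{Conclusion}

Both regret theorems of \cite{K25} follow from one potential, and their runtime consequences need only a first-moment routine, a sampler and linear optimization. Two questions are left open here.
\begin{itemize}
\item Lemma~\ref{lem:potential} allows biased estimators. Can a cheaply computed bias cancel the comparator's variance under bandit feedback in these games? This could give the faster $1/\eps^2$ algorithm asked for in \cite{K25}.
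\item How many bits of precision do these implementations need?
\end{itemize}

\appendix

\section{Extended Related Work}\label{app:related}

\paragraph{High-probability bounds.}
Bounds of order $T^{2/3}$ for this family of algorithms appear in \cite{BP16,SIM18}. Like \cite{K25}, Braun and Pokutta \cite{BP16} split the regret into sums that are bounded by separate martingale inequalities. Regret of order $\sqrt T$ is known for other algorithms. These add a nonlinear bias to the estimates \cite{B08,ZL22} or use the structure of paths \cite{M25} or of $m$-sets \cite{BCC26}, and their analyses do not cover Algorithm~\ref{alg}. Under semi-bandit feedback, Neu and Bart\'ok \cite{NB15} prove a high-probability bound for a perturbed-leader algorithm.

\paragraph{Potential arguments.}
The closest arguments to ours are those of \cite{DH06,FRSS22}. Dani and Hayes split their process into a drift and a martingale, and prove a tail bound for each. Foster et al.\ choose the estimator and the sampling distribution by minimizing an objective that contains $\E\,e^{\eta(\hL_t(u)-\hL_t(w))}$, the expected growth factor of $1/q_t(u)$. The inequality $e^z\le1+z+z^2$ is standard both in the analysis of MWU and in martingale tail bounds; see, for example, \cite{ACFS02}. Lemma~\ref{lem:potential} combines these two uses in one step.

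\paragraph{Moments and sampling.}
The game-specific routines below are known, and we include their short proofs. For Colonel Blotto, the first-moment routine is from \cite{K25} and the sampler is from \cite{BHKLL23}. For trees, the marginal formula is classical (see \cite{KGCC07}), and the sampler is a case of the one for determinantal processes in \cite{HKPV06}. For paths we use weight pushing \cite{TW03}. Lemma~\ref{lem:double} is a finite-difference form of the familiar relation between moments and derivatives of $Z$, which \cite{ZVC20} applies to spanning trees.

\section{Bandit No-Regret Learning: Proof of the Main Theorem}\label{app:bandit}

\subsection{Proof of Lemma~\ref{lem:potential}}

Define $\lambda$ by $\frac1\lambda=\frac1\alpha+\frac1\eta$, and let $M_t(u)=e^{\lambda R_t(u)}q_{t+1}(u)^{-\lambda/\eta}$. Write $\E_w$ for the average over $w$ alone. We apply, in turn, the update \eqref{eq:mwu}, the AM--GM inequality with weights $\frac\lambda\alpha+\frac\lambda\eta=1$, and the bound $e^z\le1+z+z^2$ for $z\le1$:
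\begin{align*}
\frac{M_t(u)}{M_{t-1}(u)}
&=\big(e^{\alpha X}\big)^{\lambda/\alpha}\big(\E_we^{-\eta Y}\big)^{\lambda/\eta}\\
&\le\frac\lambda\alpha\,e^{\alpha X}+\frac\lambda\eta\,\E_we^{-\eta Y}\\
&\le1+\lambda\,\E_w\big[X-Y+\alpha X^2+\eta Y^2\big].
\end{align*}
Hence $\E_tM_t(u)\le e^{\lambda\rho}M_{t-1}(u)$. Since $M_0(u)=N^{\lambda/\eta}$ and $q_{T+1}(u)\le1$,
\[
\E\,e^{\lambda R_T}\le\sum_{u\in\V}\E M_T(u)\le N^{1+\lambda/\eta}\,e^{\lambda\rho T}.
\]
By Markov's inequality, with probability at least $1-\delta$,
\[
R_T\le\rho T+\frac{\ln N}\eta+\frac1\lambda\ln\frac N\delta\le\rho T+\Big(\frac1\alpha+\frac2\eta\Big)\ln\frac N\delta .\tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:bandit}}

Put $\kappa=4d^2/\gamma\ge1$. The parameters satisfy $\gamma\le\frac12$, $\eta m\kappa=1$ and $\gamma^3T=d^2m$.

\emph{The estimator.}
Write an action as $u=Ba$ with $\|a\|_2^2\le4r$. The map $B:\R^r\to S$ is invertible and $\Sigma_t\succeq\frac\gamma rBB^\top$, so
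\[
u^\top\Sigma_t^{-1}u\le\frac r\gamma\,a^\top B^\top(BB^\top)^{-1}Ba=\frac r\gamma\|a\|_2^2\le\kappa .
\]
By Cauchy--Schwarz, $|u^\top\Sigma_t^{-1}v_t|\le\kappa$. Now $\hL_t(u)=(u^\top\Sigma_t^{-1}v_t)(v_t^\top\ell_t)$, where the second factor lies in $[0,m]$, and $\E_t[v_tv_t^\top]=\Sigma_t$. Therefore, for every action $u$,
\begin{equation}\label{eq:est}
|\hL_t(u)|\le m\kappa,\qquad \E_t\hL_t(u)=L_t(u),\qquad \E_t\big[\hL_t(u)^2\big]\le m^2\,u^\top\Sigma_t^{-1}u\le m^2\kappa .
\end{equation}
Since $q_t\le2p_t$, we also have $\E_w[w^\top\Sigma_t^{-1}w]\le2\operatorname{tr}(\Sigma_t^{-1}\Sigma_t)\le2d$.

\emph{The criterion.}
Take $\alpha=\gamma\eta$, and note that $|X|\le m+|\hL_t(u)|$. By \eqref{eq:est}, we have $-\eta Y\le1$ and $\alpha X\le2\gamma\eta m\kappa=2\gamma\le1$. Moreover,
\begin{align*}
\E_t[X-Y]&=\E_{p_t}L_t-\E_{q_t}L_t=\gamma\,(\E_\mu L_t-\E_{q_t}L_t)\le\gamma m,\\
\alpha\,\E_tX^2&\le\gamma\eta\,(2m^2+2m^2\kappa)\le4\gamma m,\\
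\eta\,\E_tY^2&\le2\eta m^2d=\gamma m/(2d)\le\gamma m .
\end{align*}
So Lemma~\ref{lem:potential} applies with $\rho=6\gamma m$. Finally, $\frac2\eta\le\frac1\alpha=4d^2m/\gamma^2=4\gamma T$. Thus, with probability at least $1-\delta$,
\[
R_T\le\gamma T\Big(6m+8\ln\frac N\delta\Big).
\]
This is the claim, since $\gamma T=d^{2/3}m^{1/3}T^{2/3}$ and $\ln N\le m\ln(d+1)$.\qed

\section{Semi-Bandit No-Regret Learning: Proof of Theorem~\ref{thm:semi}}\label{app:semi}

Here $\gamma=m\eta$ and $\gamma dT=m\sqrt{dT}$. If $\gamma>1$, then $R_T\le mT\le\gamma dT$ and we are done. So let $\gamma\le1$, and define
\[
b(u)=\sum_{j\in u}\frac{\ell_t(j)}{x_t(j)+\gamma},\qquad\text{so that}\qquad \E_w\,b(w)=\sum_{j=1}^d\frac{x_t(j)\,\ell_t(j)}{x_t(j)+\gamma}\le d .
\]
From \eqref{eq:ix}, $\E_tv_t=x_t$ and Cauchy--Schwarz, every action $u$ satisfies
\[
0\le\hL_t(u)\le\frac1\eta,\qquad \E_t\hL_t(u)=L_t(u)-\gamma b(u),\qquad \E_t\big[\hL_t(u)^2\big]\le m\sum_{j\in u}\E_t\big[\hl_t(j)^2\big]\le m\,b(u).
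\]
Take $\alpha=\eta/2$. Then $Y\ge0$ and $\alpha X\le(\gamma+1)/2\le1$. As $v_t$ and $w$ have the same conditional law,
\begin{align*}
\E_t[X-Y]&=\gamma\,\E_w\,b(w)-\gamma b(u)\le\gamma d-\gamma b(u),\\
\alpha\,\E_tX^2&\le\eta\big(m^2+m\,b(u)\big)=\gamma m+\gamma b(u),\\
\eta\,\E_tY^2&\le\eta m\,\E_w\,b(w)\le\gamma d .
\end{align*}
The terms $\gamma b(u)$ cancel, so Lemma~\ref{lem:potential} applies with $\rho=3\gamma d$ and $\frac1\alpha+\frac2\eta=4\sqrt{dT}$.\qed

\section{From Regret to Runtime: Proof of Proposition~\ref{prop:runtime}}\label{app:runtime}

\paragraph{Number of rounds.}
Apply the regret theorems to each player with failure probability $\delta/|\mathcal P|$, and put $H=3m+4\ln(N|\mathcal P|/\delta)=\tO(m)$. With probability at least $1-\delta$, all players have $R_T\le\eps T$ for $T=\lceil8d^2mH^3/\eps^3\rceil$ under bandit feedback, and for $T=\lceil dH^2/\eps^2\rceil$ under semi-bandit feedback.

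\paragraph{Cost of a round.}
A semi-bandit round needs one sample and $x_t=F(C)/Z(C)$, at cost $\cO(\tau+\sigma)$. A bandit round needs one sample, $d+1$ evaluations of $F$ by Lemma~\ref{lem:double}, and $\Sigma_t^{-1}=B(B^\top\Sigma_tB)^{-1}B^\top$. It costs $\tO(\sigma+d\tau+d^\omega)$.

\paragraph{Barycentric spanner.}
We run the algorithm of \cite{AK08} once, inside $S$. The space $S$ is the range of $\E_{v\sim q_1}[vv^\top]$. Gaussian elimination finds $r$ independent rows of this matrix, and keeping only those coordinates identifies $S$ with $\R^r$. Start with $B=I_r$. Replacing column $i$ by an action $v$ multiplies $\det B$ by $(B^{-1}v)(i)$, and two linear optimizations maximize the absolute value of this factor.

First make the best replacement for each $i=1,\dots,r$ in turn. Each factor is nonzero because $\V$ spans $S$. Now $B$ is an invertible binary matrix, so $|\det B|\ge1$. Then keep replacing columns while some factor exceeds $2$ in absolute value. Since $|\det B|\le r!$, this stops after $\cO(r\log r)$ steps, and the stopping condition says that $B$ is a spanner. A step costs $\cO(d^3)$, for one inversion and $2r$ optimizations. The total of $\tO(d^4)$ is within the claimed bound because $\omega\ge2$.\qed

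\section{Kernelization in the Three Games}

\subsection{Colonel Blotto Games: Proof of Lemma~\ref{lem:blotto}}\label{app:blotto}

Let $P_h(z)=\sum_{s=0}^nC[h,s]z^s$, $P_{<h}=\prod_{i<h}P_i$ and $P_{>h}=\prod_{i>h}P_i$. Write $[z^a]P$ for the coefficient of $z^a$ in $P$. Expanding the products gives
\[
Z(C)=[z^n]P_{>0},\qquad F(C)[h,s]=C[h,s]\cdot[z^{n-s}]\big(P_{<h}P_{>h}\big).
\]
All these values come from at most $3k$ multiplications modulo $z^{n+1}$, each of cost $\tO(n)$ by the fast Fourier transform.

To sample, visit $h=1,\dots,k$. If $a$ soldiers remain, place $s\le a$ of them with probability $C[h,s]\cdot[z^{a-s}]P_{>h}\big/[z^a]P_{>h-1}$. The product of these probabilities telescopes to $C^v/Z(C)$, and the pass costs $\cO(nk)$. Dynamic programming over the pairs $(h,a)$ optimizes a linear function in time $\cO(n^2k)$.\qed

\subsection{Graphic Matroid Congestion Games: Proof of Lemma~\ref{lem:trees}}\label{app:trees}

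Let $b_e$ be the signed incidence vector of edge $e$, with the coordinate of one fixed vertex deleted, and let $A=\sum_eC(e)b_eb_e^\top$. The weighted Matrix-Tree Theorem \cite{T01} states that $Z(C)=\det A$ for every connected loopless multigraph. Differentiating the determinant gives
\[
F(C)(e)=C(e)\,\frac{\partial Z}{\partial C(e)}=Z(C)\,C(e)\,b_e^\top A^{-1}b_e .
\]
Each $b_e$ has at most two nonzero entries, so $\tau=\tO(|V|^\omega+|E|)=\tO(|V|^\omega)$.

Every tree has $m$ edges, so $\sum_eF(C)(e)=mZ(C)$. To sample, choose $e$ with probability $F(C)(e)/(mZ(C))$ and recurse on the contraction $G/e$, keeping parallel edges and discarding loops. The trees of $G$ that contain $e$ correspond to the trees of $G/e$, so $F(C)(e)=C(e)Z_{G/e}(C)$. By induction on the number of vertices, a tree $v$ is returned with probability
\[
\sum_{e\in v}\frac{C(e)\,Z_{G/e}(C)}{m\,Z(C)}\cdot\frac{C^v/C(e)}{Z_{G/e}(C)}=\frac{C^v}{Z(C)} .
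\]
There are $|V|-1$ contractions, so $\sigma=\tO(|V|^{\omega+1})$. Kruskal's algorithm optimizes linear functions within time $\cO(|E|^2)$.\qed

\subsection{Network Congestion Games}\label{app:network}

The actions are the source--sink paths of a directed acyclic graph $(V,E)$, each with at most $K$ edges. Thus $d=|E|$ and $m=K$.

\begin{theorem}[Runtime in Network Congestion Games]
With probability at least $1-\delta$, the players reach an $\eps$-CCE in time $\tO(|E|^{2+\omega}K^4/\eps^3)$ under bandit feedback and $\tO(|E|^2K^2/\eps^2)$ under semi-bandit feedback.
\end{theorem}

\begin{proof}
Let $f(a)$ be the total weight of the paths from the source to vertex $a$, and $g(a)$ that of the paths from $a$ to the sink. One forward and one backward pass in topological order compute them. Then $Z(C)=g(\text{source})$, and $F(C)(e)=f(a)C(e)g(b)$ for $e=(a,b)$. To sample, start at the source and leave each vertex $a$ along $e=(a,b)$ with probability $C(e)g(b)/g(a)$. The product of these probabilities telescopes to $C^v/Z(C)$. Linear optimization is an acyclic shortest-path problem. All of these take time $\cO(|E|)$, and Proposition~\ref{prop:runtime} applies.
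\end{proof}

\end{document}
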